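\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Chaos in the EIP-1559 Fee Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ethereum prices block space through a base fee that moves after every block in
response to demand. Leonardos, Monnot, Reijsbergen, Skoulakis and Piliouras showed
that no choice of step-size makes this rule stable in all markets: some
distribution of valuations always renders it Li-Yorke chaotic.

We give a short proof of their theorem. We begin with the standard piecewise
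linear map that cycles three consecutive numbers, and solve the update rule for
the distribution that produces it. The argument needs one parameter and one
inequality, and it covers all step-sizes, arrival rates and tips at once. A second
short argument shows that, for step-sizes below one, every sufficiently
concentrated continuous distribution leads to chaos. We also derive the
accompanying convergence threshold from a single identity and correct its endpoint
case.
\end{abstract}

\section{Introduction}\label{sec:intro}

A blockchain can process only a limited number of transactions per block, and it
uses fees to decide which ones. Under EIP-1559~\cite{eip}, Ethereum posts a
\emph{base fee}, raises it after a block that is more than half full, and lowers it
after a block that is less than half full. The incentives of this design were
analyzed by Roughgarden~\cite{rough}. Whether the fee settles down is a separate
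matter, and examples in which it oscillates appear in~\cite{rough,ferreira}.

Leonardos et al.~\cite{leo} studied the base fee as a one-dimensional dynamical
system. They gave a threshold on the step-size for convergence and proved, as their
main theorem, that \emph{for every step-size some continuous distribution of
valuations makes the base fee Li-Yorke chaotic}~\cite[Theorem~3.12]{leo}. Later work
bounds the average block size in spite of this chaos~\cite{optimal}, establishes an
analogue for dynamic MEV extraction rates~\cite{braga}, and examines local stability
across several chains~\cite{zhou}.

The proof in~\cite{leo}, which is the only one that we know of, fixes a uniform
distribution and a particular arrival rate. It follows a trajectory through three
branches of the update rule and then solves three simultaneous inequalities in two
auxiliary parameters, assuming along the way that the step-size is less than one.
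An invariant interval comes from a separate lemma. Yet the theorem leaves the
distribution free, which prompts the question behind this paper: \textit{Can one
choose the chaotic dynamics first and read the distribution off from them?}

\medskip
{\bf Our results.}
One can, and the resulting proof takes a few lines (Theorem~\ref{thm:chaos}). The
valuations determine the \emph{relative} change of the fee, and any small, strictly
decreasing, continuous relative change on an interval comes from some distribution.
The piecewise linear map
\[
n\mapsto n+1\mapsto n+2\mapsto n
\]
has a decreasing relative change of size at most $2/n$, so it is a base fee update
once $n$ is large. Both the period-three orbit and the invariant interval are
present from the start, and no trajectory has to be computed. The proof applies to
every step-size $d>0$ and to every arrival rate and tip allowed by the model. The
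only result that it quotes is the classical theorem of Li and Yorke~\cite{liyorke},
which plays the same role in~\cite{leo}.

Two independent complements cover the remaining content of the two theorems
in~\cite{leo}. Proposition~\ref{prop:narrow} recovers the uniform instances of the
original proof and extends them to all sufficiently concentrated continuous
distributions. Theorem~\ref{thm:convergence} gives a brief proof of the convergence
threshold and determines exactly when it holds at the endpoint, where it can fail.

Working backwards from the dynamics to the economy is an old idea; a well-known
instance is the work of Boldrin and Montrucchio on optimal growth~\cite{boldrin}. It
has recently been used for autobidding~\cite{autobid}, and piecewise linear costs
with an explicit three-cycle appear in~\cite[Appendix~F.2]{paradox}. The closest
precursor is~\cite[Example~3.13]{leo}, which prescribes a few values of the
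distribution to obtain a three-cycle at step-size $9/10$. What we add is to
prescribe the map on a whole invariant interval and to translate it away from the
origin, so that one map serves all parameters.

\section{Model}\label{sec:model}

We use the deterministic model of~\cite{leo}, which we recall in two steps.

\subsection{The Base Fee Update}

Blocks have capacity $T$ and target load $T/2$. If block $t$ has base fee $b_t>0$
and load $\ell_t\in[0,T]$, then the next base fee is
\[
b_{t+1}=b_t\bigl(1+d\,(2\ell_t/T-1)\bigr),
\]
where $d>0$ is the \emph{step-size}. Ethereum uses $d=1/8$.

\subsection{Non-Atomic Demand}

A mass $\lambda T$ of users, with $\lambda>1/2$, arrives for each block. Their
valuations are positive and have a continuous distribution function $F$; we write
$\ol F=1-F$. A user is willing to transact if her valuation covers the base fee and
a fixed tip $\epsilon\ge0$. The load is therefore
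$\ell_t=\min\{T,\lambda T\ol F(b_t+\epsilon)\}$, and $b_{t+1}=g(b_t)$ for the
continuous map
\begin{equation}\label{eq:map}
g(b)=b+bd\min\{1,\,2\lambda\ol F(b+\epsilon)-1\}.
\end{equation}

\section{Analysis}\label{sec:analysis}

We treat convergence in Section~\ref{sub:convergence} and prove the main theorem in
Section~\ref{sub:chaos}. Neither part depends on the other.

\subsection{Preliminaries}

We write $g^t$ for the $t$-th iterate of $g$. A point $b$ has \emph{period} $k$ if
$k$ is the least positive integer with $g^k(b)=b$. An interval $X$ is
\emph{invariant} if $g(X)\subseteq X$.

\subsection{Convergence to Equilibrium}\label{sub:convergence}

In this subsection only, we adopt the setting of~\cite[Theorem~3.6]{leo}. Thus
$\lambda=1$, $\epsilon=0$, and $F$ is strictly increasing on its support $[L,U]$,
where $0<L<U$. Then $g(b)=b+bd(1-2F(b))$, and the median $b^*$ of $F$ is the only
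positive fixed point. For positive $b\ne b^*$, put
\[
\hat b=\frac{(b^*)^2}{b},\qquad Q(b)=\frac{(b^*/b)^2-1}{1-2F(b)}>0,
\qquad\text{and let}\quad d_F=\inf_{b\ne b^*}Q(b).
\]
The potential function below is the square root of the one in~\cite{leo}. Comparing
$g$ with the involution $b\mapsto\hat b$ is an instance of Cull's enveloping
method~\cite{cull}.

\begin{theorem}\label{thm:convergence}
Let $0<d\le d_F$. Then $b_t\to b^*$ for every $b_0>0$, unless $d=d_F$ and
$Q(p)=Q(\hat p)=d_F$ for some $p\ne b^*$. In that case, $p$ has period two.
\end{theorem}

\begin{proof}
For $b\ne b^*$, the definition of $Q$ gives
\[
g(b)=(1-\theta)\,b+\theta\,\hat b,\qquad\text{where }\theta=d/Q(b)\in(0,1].
\]
The function $V(b)=|\ln(b/b^*)|$ has equal values at $b$ and $\hat b$ and is smaller
strictly between them. Hence $V(g(b))\le V(b)$, with equality only if $Q(b)=d$, in
which case $g(b)=\hat b$. Every trajectory thus stays in a compact subset of
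$(0,\infty)$, and $V(b_t)$ decreases to a limit $v$. If $v=0$, then $b_t\to b^*$.
Otherwise, a limit point $p$ of the trajectory satisfies
$V(p)=V(g(p))=V(g^2(p))=v>0$ by continuity. This forces $Q(p)=Q(\hat p)=d$, and
hence $d=d_F$. Conversely, these equalities make $g$ exchange $p$ and $\hat p$.
\end{proof}

In~\cite{leo}, convergence is asserted for all $d\in(0,d_F]$. The exception above
does occur, however.

\begin{example}
Fix $d\in(0,1)$ and let $F(b)=(1+d-b^{-2})/(2d)$ on the support
$[(1+d)^{-1/2},(1-d)^{-1/2}]$. Then $b^*=1$. We have $Q(b)=d$ on the support and
$Q(b)=|b^{-2}-1|>d$ outside it, so $d_F=d$. But $g(b)=1/b$ on the support, so every
$b\ne1$ near $1$ has period two.
\end{example}

\subsection{Instability and Chaos}\label{sub:chaos}

We now return to the map~\eqref{eq:map} with arbitrary parameters.

\subsubsection{The Li-Yorke Criterion}

\begin{definition}[Li-Yorke chaos~\cite{liyorke}]
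A continuous map $g:X\to X$ of a compact interval is \emph{Li-Yorke chaotic} if it
has points of every period $k\ge1$ and there is an uncountable set $S\subseteq X$ of
non-periodic points such that
\begin{enumerate}
\item $\liminf_{t\to\infty}|g^t(x)-g^t(y)|=0<\limsup_{t\to\infty}|g^t(x)-g^t(y)|$
for all distinct $x,y\in S$;
\item $\limsup_{t\to\infty}|g^t(x)-g^t(y)|>0$ for all $x\in S$ and all periodic
$y\in X$.
\end{enumerate}
\end{definition}

\begin{theorem}[Li and Yorke~\cite{liyorke}]\label{thm:liyorke}
A continuous map $g:X\to X$ of a compact interval is Li-Yorke chaotic if some
$b_0\in X$ satisfies
\begin{equation}\label{eq:po}
g^3(b_0)\le b_0<g(b_0)<g^2(b_0).\tag{PO}
\end{equation}
\end{theorem}

\subsubsection{Chaos for Every Step-Size}

The following is~\cite[Theorem~3.12]{leo}, with the arrival rate, the tip and the
invariant interval made explicit.

\begin{theorem}\label{thm:chaos}
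For every $d>0$, $\lambda>1/2$ and $\epsilon\ge0$, there is a continuous
distribution $F$ of positive valuations, strictly increasing on its support, for
which the map~\eqref{eq:map} has a compact invariant interval $X\subset(0,\infty)$
and a point $b_0\in X$ satisfying~\eqref{eq:po}. In particular, the base fee
dynamics are Li-Yorke chaotic on $X$.
\end{theorem}

\begin{proof}
Take $n>1$ so large that $2/(dn)<\min\{1,2\lambda-1\}$. On $X=[n,n+2]$, let
\[
h(b)=\min\{b+1,\;3n+4-2b\}.
\]
This map rises linearly from $h(n)=n+1$ to $h(n+1)=n+2$ and then falls linearly to
$h(n+2)=n$. So $h(X)=X$, and $h$ satisfies~\eqref{eq:po} at $b_0=n$. By
Theorem~\ref{thm:liyorke}, it suffices to find $F$ such that $g=h$ on $X$.

The function
\[
r(b)=\frac{h(b)-b}{db}=\frac1d\min\Bigl\{\frac1b,\;\frac{3n+4}{b}-3\Bigr\}
\]
is continuous and strictly decreasing on $X$. Since $b$ and $h(b)$ both lie in $X$,
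we have $|r(b)|\le2/(dn)<\min\{1,2\lambda-1\}$. Therefore
\[
\ol F(b+\epsilon):=\frac{1+r(b)}{2\lambda},\qquad b\in X,
\]
is continuous and strictly decreasing, with values in $(0,1)$. Extend $\ol F$
linearly to the value $1$ at $n-1+\epsilon$ and to the value $0$ at $n+3+\epsilon$,
and keep it constant beyond these points. Then $F=1-\ol F$ is a distribution of the
required kind. For $b\in X$ we have $2\lambda\ol F(b+\epsilon)-1=r(b)<1$,
so~\eqref{eq:map} gives $g(b)=b+bd\,r(b)=h(b)$.
\end{proof}

\begin{example}[Ethereum's step-size]
For $d=1/8$, $\lambda=1$ and $\epsilon=0$, we may take $n=20$. The construction gives
\[
F(b)=\max\Bigl\{\frac12-\frac4b,\;\frac{25}{2}-\frac{256}{b}\Bigr\}
\qquad\text{for }20\le b\le22.
\]
At the fees $20$, $21$ and $22$, the blocks are filled to the fractions $7/10$,
$29/42$ and $3/22$ of capacity, and the base fee cycles through
$20\mapsto21\mapsto22\mapsto20$.
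\end{example}

\subsubsection{Chaos for Every Concentrated Distribution}

The original proof also shows that, for $d<1$ and $\lambda=1$, the distribution can
be taken to be uniform. This too has a short explanation, in which the shape of the
distribution plays no part. We use the same kind of trajectory as~\cite{leo}, but
locate it by the intermediate value theorem instead of computing it.

\begin{proposition}\label{prop:narrow}
Let $0<d<1$ and $c=1+d\min\{1,2\lambda-1\}$. Let $F$ be any continuous distribution
supported in $[L+\epsilon,U+\epsilon]$, where
\begin{equation}\label{eq:narrow}
0<L<U<cL\qquad\text{and}\qquad c(1-d)U\le L.
\end{equation}
Then $X=[(1-d)L,\,cU]$ is invariant, and $g$ is Li-Yorke chaotic on $X$.
\end{proposition}

\begin{proof}
For $b>0$, the ratio $g(b)/b$ lies in $[1-d,c]$. It equals $c>1$ for $b\le L$ and
$1-d$ for $b\ge U$. Hence $g$ maps $[L,U]$ into $X$, moves the points of $X$ below
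$L$ up to at most $cL$, and moves those above $U$ down to at least $(1-d)U$. So $X$
is invariant.

Since $g(U)<U<g(L)$, some $x\in(L,U)$ has $g(x)=U$. Put $b_0=x/c$. Then
$b_0<U/c<L$, so the trajectory begins $b_0<x<U$, and its next point is
$(1-d)U\le L/c<b_0$. Thus $b_0\in X$ satisfies~\eqref{eq:po}, and
Theorem~\ref{thm:liyorke} applies.
\end{proof}

Because $c(1-d)\le1-d^2<1$, the conditions~\eqref{eq:narrow} hold whenever $U/L$ is
close enough to $1$. This includes the uniform distributions on
$[\mu-1/2,\mu+1/2]$ with large $\mu$ that are used in~\cite{leo}. For $d=1/8$ and any
$\lambda\ge1$, it is enough that $U/L\le64/63$.

\section{Conclusions}

The chaos theorem for EIP-1559 rests on one observation: the step-size limits the
relative change of the base fee, and translating a map away from the origin makes
its relative change as small as we wish. Up to translation, the same period-three
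map is therefore a base fee update for every step-size, arrival rate and tip. For
step-sizes below one, such a tailored distribution is not even needed, since any
continuous distribution with a narrow enough support also yields chaos. Both
statements concern the existence of chaotic trajectories in the non-atomic model,
and leave open how often such trajectories arise under realistic demand.

\begin{thebibliography}{99}

\bibitem{autobid}
I.~Anagnostides, I.~Gemp, G.~Piliouras, and K.~Spendlove.
Chaos in autobidding auctions. arXiv:2602.09118, 2026.

\bibitem{boldrin}
M.~Boldrin and L.~Montrucchio.
On the indeterminacy of capital accumulation paths.
\emph{Journal of Economic Theory}, 40(1):26--39, 1986.

\bibitem{braga}
P.~Braga, G.~Chionas, P.~Krysta, S.~Leonardos, G.~Piliouras, and C.~Ventre.
MEV sharing with dynamic extraction rates. arXiv:2402.15849, 2024.

\bibitem{eip}
V.~Buterin, E.~Conner, R.~Dudley, M.~Slipper, I.~Norden, and A.~Bakhta.
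EIP-1559: Fee market change for ETH 1.0 chain.
\url{https://eips.ethereum.org/EIPS/eip-1559}, 2019.

\bibitem{cull}
P.~Cull.
Population models: stability in one dimension.
\emph{Bulletin of Mathematical Biology}, 69(3):989--1017, 2007.

\bibitem{ferreira}
M.~V.~X. Ferreira, D.~J. Moroz, D.~C. Parkes, and M.~Stern.
Dynamic posted-price mechanisms for the blockchain transaction fee market.
arXiv:2103.14144, 2021.

\bibitem{leo}
S.~Leonardos, B.~Monnot, D.~Reijsbergen, S.~Skoulakis, and G.~Piliouras.
Dynamical analysis of the EIP-1559 Ethereum fee market. arXiv:2102.10567, 2021.

\bibitem{optimal}
S.~Leonardos, D.~Reijsbergen, B.~Monnot, and G.~Piliouras.
Optimality despite chaos in fee markets. arXiv:2212.07175, 2022.

\bibitem{liyorke}
T.-Y. Li and J.~A. Yorke.
Period three implies chaos.
\emph{The American Mathematical Monthly}, 82(10):985--992, 1975.

\bibitem{paradox}
G.~Piliouras, I.~Gemp, S.~Liu, and L.~Marris.
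Paradoxes of game theoretic equilibria and price of anarchy.
arXiv:2607.11752, 2026.

\bibitem{rough}
T.~Roughgarden.
Transaction fee mechanism design for the Ethereum blockchain: An economic analysis
of EIP-1559. arXiv:2012.00854, 2020.

\bibitem{zhou}
Y.~Zhou, J.~Xiao, X.~Wang, R.~Cheng, and S.~Zhang.
On the (in)stability of adaptive fee mechanisms in multi-chain systems.
arXiv:2610.23305, 2026.

\end{thebibliography}

\end{document}
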